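# A short proof that iterative soft-thresholding converges linearly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredies and Lorenz proved that iterative soft-thresholding in $\ell^2$ converges to a minimizer, and that the rate is linear under either of two extra hypotheses. We give a one-page, self-contained proof that needs neither hypothesis. The idea is to compare an iterate with later iterates that have the same signs, rather than with a minimizer. The proof uses no error bound, no weak convergence and no compactness argument. It does not presuppose that a minimizer exists.

## 1. The theorem

Let $H$ be a real Hilbert space, $K:\ell^2\to H$ a nonzero bounded linear operator, and $f\in H$. Let the weights satisfy $\alpha_k\ge\underline\alpha>0$, which is the standing assumption of [BL]. Put $A=K^*K$, $L=\|K\|^2$ and

$$J(u)=\tfrac12\|Ku-f\|^2+\sum_k\alpha_k|u_k|\ \in[0,\infty].$$

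Iterative soft-thresholding is the recursion

$$u^{n+1}=\mathbf T_{s_n}\big(u^n-s_nK^*(Ku^n-f)\big),\qquad \mathbf T_s(w)_k=\operatorname{sgn}(w_k)\,\big[\,|w_k|-s\alpha_k\big]_+ ,$$

with arbitrary step sizes satisfying $0<\underline s\le s_n\le\overline s<2/L$.

**Theorem 1.** *For every $u^0\in\ell^2$ there are a minimizer $u^*$ of $J$ and constants $C>0$ and $0\le\lambda<1$ such that $\|u^n-u^*\|\le C\lambda^n$ for all $n$.*

This contains the main theorem of Bredies and Lorenz [BL, Theorem 1]. They assume $\sum_k\alpha_k|u^0_k|<\infty$ and prove strong convergence to a minimizer $u^*$. They obtain the linear rate in two cases:

- *Finite basis injectivity:* $K$ is injective on finitely supported vectors.
- *Strict sparsity pattern:* $|(K^*(Ku^*-f))_k|<\alpha_k$ whenever $u^*_k=0$.

### Previous results

Strong convergence is due to Daubechies, Defrise and De Mol [DDD]. Combettes and Wajs [CW] treat variable steps.

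In finite dimensions, a linear rate without extra hypotheses follows from the error-bound theory of Luo and Tseng [LT, TY]. Bolte, Nguyen, Peypouquet and Suter [BNPS] derive it from Li's error bound for convex piecewise polynomials [Li], or alternatively from Hoffman's bound for linear inequalities [Ho]. The proofs in [KNS] and [BLN] also rest on polyhedral error bounds.

In $\ell^2$, Garrigos, Rosasco and Villa [GRV] removed both hypotheses of [BL], working with a constant step size. Theirs is the simplest earlier proof in this setting that we know. It has four parts:

1. A minimizer exists, and the dual solution is unique.
2. Firm nonexpansiveness and Fejér monotonicity show that late iterates are supported in a fixed finite set. This extends a result of Hale, Yin and Zhang [HYZ].
3. On that finite-dimensional space, an imported error bound shows that $J$ grows quadratically with the distance to the solution set.
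4. An imported convergence theorem turns quadratic growth into a linear rate.

### What is new

The main contribution is the proof. The fact that the two hypotheses can be dropped belongs to [GRV].

Our proof applies one inequality, obtained by expanding a square, to three kinds of pairs of iterates: consecutive ones, late ones, and ones with equal signs. A geometric series then gives existence of a minimizer, strong convergence and the rate together. Beyond elementary Hilbert space facts, it uses only the diagonalization of a symmetric matrix. Section 3 compares it with the earlier proofs.

As a supplement, Section 4 gives an explicit value of $\lambda$, which is optimal for constant steps $s\le1/L$. Theorem 1 does not depend on that section.

Some ingredients are familiar. Steps 1 and 4 below follow the standard descent scheme of Polyak [Po], in the nonsmooth form of [ABS]. The conclusion of Step 2 is known from [HYZ, GRV], where it is proved differently. That the problem is quadratic on each sign pattern is noted in [BL]. Proving a gradient inequality one smooth piece at a time is an idea from [BDLS], recently applied to piecewise quadratic functions in [CPQ]. To our knowledge, the use of recurring sign patterns to remove the solution set from the argument is new.

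## 2. Proof of Theorem 1

Let $s_np^{n+1}\in\ell^2$ be the vector that thresholding removes:

$$u^{n+1}=u^n-s_nK^*(Ku^n-f)-s_np^{n+1}.$$

From now on all iteration indices are at least $1$. By the definition of $\mathbf T_s$,

$$|p^n_k|\le\alpha_k\ \text{ for all }k,\qquad p^n_k=\alpha_k\operatorname{sgn}u^n_k\ \text{ if }u^n_k\neq0. \tag{1}$$

Hence $\sum_k\alpha_k|v_k|\ge\langle p^n,v\rangle$ for all $v\in\ell^2$. Equality holds if $v$ has the same *sign pattern* $(\operatorname{sgn}v_k)_k\in\{-1,0,1\}^{\mathbb N}$ as $u^n$. In particular $J(u^n)<\infty$.

Put $g^n=K^*(Ku^n-f)+p^n$. Expanding the square in $J$ gives

$$J(v)-J(u^n)\ \ge\ \langle g^n,v-u^n\rangle+\tfrac12\|K(v-u^n)\|^2\qquad(v\in\ell^2), \tag{2}$$

*with equality if $v$ and $u^n$ have the same sign pattern.*

**Step 1: consecutive iterates.** Let $d^n=u^{n+1}-u^n$. The definitions give $g^{n+1}=Ad^n-d^n/s_n$. Since $0\le s_nA\le2\,\mathrm{Id}$, we have $\|\mathrm{Id}-s_nA\|\le1$, so

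$$\|g^{n+1}\|\le\|d^n\|/s_n. \tag{3}$$

Apply (2) at $u^{n+1}$ with $v=u^n$. With $c=1/\overline s-L/2>0$, this gives

$$J(u^n)-J(u^{n+1})\ \ge\ \frac{\|d^n\|^2}{s_n}-\frac{\|Kd^n\|^2}{2}\ \ge\ c\,\|d^n\|^2. \tag{4}$$

Thus $J(u^n)$ decreases to a limit $J_\infty\ge0$. Hence $d^n\to0$, and $g^n\to0$ by (3). The iterates are bounded, because $\underline\alpha\|u^n\|\le\sum_k\alpha_k|u^n_k|\le J(u^1)$.

**Step 2: late iterates.** By (2) and Step 1,

$$\tfrac12\|Ku^m-Ku^n\|^2\le J(u^m)-J(u^n)-\langle g^n,u^m-u^n\rangle\longrightarrow0\qquad(m,n\to\infty).$$

So $Ku^n$ converges, and therefore $p^n=g^n-K^*(Ku^n-f)$ converges in norm to some $p\in\ell^2$. Once $\|p^n-p\|\le\underline\alpha/2$, (1) shows that $u^n$ is supported in the finite set

$$I=\{k:\ |p_k|\ge\underline\alpha/2\}.$$

The sequence therefore has only finitely many sign patterns. Choose $N$ so large that, for each $n\ge N$, the iterate $u^n$ is supported in $I$ and its sign pattern occurs infinitely often.

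**Step 3: iterates with equal signs.** For $S\subseteq I$, let $A_S$ be the principal submatrix of $A$ indexed by $S$. It is symmetric and positive semidefinite, and it may be singular. Choose $\mu>0$ such that none of these finitely many matrices has an eigenvalue in $(0,\mu)$. Every eigenvalue $t$ then satisfies $\mu t\le t^2$, so

$$\mu\|Kh\|^2=\mu\langle A_Sh,h\rangle\le\|A_Sh\|^2\qquad\text{for all $h$ supported in }S. \tag{5}$$

Fix $n\ge N$ and let $S$ be the support of $u^n$. Let $u^m$ have the same sign pattern as $u^n$, and put $h=u^n-u^m$. By (1), $p^n$ and $p^m$ agree on $S$. Hence $A_Sh$ is the restriction to $S$ of $g^n-g^m=Ah+p^n-p^m$. The equality case of (2) at $u^m$, followed by (5), gives

$$J(u^n)-J(u^m)=\langle g^m,h\rangle+\tfrac12\|Kh\|^2\le\langle g^m,h\rangle+\frac{\|g^n-g^m\|^2}{2\mu}.$$

Let $m\to\infty$ through the indices with this sign pattern. Since $g^m\to0$ and $h$ stays bounded,

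$$r_n:=J(u^n)-J_\infty\le\frac{\|g^n\|^2}{2\mu}\qquad(n\ge N). \tag{6}$$

**Step 4: a geometric series.** Put $b=1/(2\mu\underline s^2)$. For $n\ge N$, inequalities (6), (3) and (4) give

$$r_{n+1}\le b\,\|d^n\|^2\le\frac bc\,(r_n-r_{n+1}).$$

So $r_{n+1}\le\lambda^2r_n$, where $\lambda=\sqrt{b/(b+c)}\in(0,1)$. By (4), $\|d^n\|\le\sqrt{r_n/c}=O(\lambda^n)$. Hence $u^n$ converges to some $u^*$, and

$$\|u^n-u^*\|\le\sum_{j\ge n}\|d^j\|=O(\lambda^n).$$

Enlarging the constant makes this bound valid for all $n\ge0$.

Finally, letting $n\to\infty$ in (2) gives $J(v)\ge J_\infty$ for every $v$. Also $J(u^*)=J_\infty$, because $J$ is continuous on the finite-dimensional space of vectors supported in $I$. So $u^*$ is a minimizer. $\blacksquare$

## 3. Comparison with the earlier proofs

The difficulty in Theorem 1 is that $A_S$ can be singular, while the iterates need not have the sign pattern of their limit. Each hypothesis of [BL] excludes one of these two phenomena, and each needs its own proof. The error-bound proofs allow both phenomena. To do so they estimate the distance to a polyhedron of minimizers, which is where the theorems of Hoffman or Li enter.

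Step 3 needs no such estimate. Between two iterates with equal signs, $J$ is exactly quadratic, and the second-order term involves only $Kh$. So it suffices to bound $\|Kh\|$ rather than $\|h\|$, and (5) does this whether or not $A_S$ is singular. The signs need only recur, which is automatic.

| Task | [BL] | [GRV] | This proof |
|---|---|---|---|
| Existence of a minimizer | Cited | Established first, by coercivity | By-product |
| Reduction to finite dimensions | Bregman-distance estimate at a minimizer | Fejér estimate and a margin for the dual solution | Inequality (2) |
| Strong convergence | $O(1/n)$ rate, compactness, nonexpansiveness | General convergence theory and finite support | By-product |
| Source of the linear rate | Two arguments, one for each hypothesis | Imported error bound | Equality in (2), and (5) |

The longer arguments do give information beyond Theorem 1. Error bounds hold on whole sublevel sets, whereas (6) is proved only along the iterates. Moreover, [BL] (for compact $K$ with finite basis injectivity) and [BNPS] give a priori values of $C$. We do not estimate $N$ or $C$.

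## 4. Supplement: an explicit rate

We keep the notation of Section 2. Since $g^n\to0$, we have $p=K^*(f-Ku^*)$. Passing to the limit in (2) gives

$$J(v)-J(u^*)\ge\tfrac12\|K(v-u^*)\|^2 .$$

So $Ku^*$, and hence $p$, is the same for all minimizers. The finite set

$$E=\{k:\ |p_k|=\alpha_k\},$$

called the extended support in [GRV], therefore depends only on $K$, $f$ and the weights.

Let $\mu_E\in(0,L]$ be the smallest positive eigenvalue of any matrix $A_S$ with $S\subseteq E$. Such an eigenvalue exists if $E\ne\emptyset$, since $p_k\ne0$ forces $Ke_k\ne0$, where $e_k$ is the $k$-th unit vector. If $E=\emptyset$, put $\mu_E=L$.

**Theorem 2.** *As $n\to\infty$, we have $\|u^n-u^*\|=O(\lambda^n)$ for the following values of $\lambda$.*

*(a) In general, $\lambda=(1+\theta\mu_E)^{-1/2}$, where $\theta=\inf_n s_n(2-s_nL)>0$.*

*(b) If $\overline s\le1/L$, then $\lambda=1-\underline s\,\mu_E$.*

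Spectral rates of this kind are known under nondegeneracy or injectivity assumptions [BL, HYZ, LFP]. In finite dimensions, an eventual rate independent of $u^0$ appears in [BLN], and rates in terms of Hoffman constants appear in [BNPS, CMY]. We have not seen (b) stated without extra assumptions.

*Proof.* Let $n\ge N$ and $S_n=\operatorname{supp}u^n$. Take limits along the iterates that share the sign pattern of $u^n$. Using (1), we get $|p_k|\le\alpha_k$ for all $k$, and

$$p_k=p^n_k=\alpha_k\operatorname{sgn}u^n_k\quad(k\in S_n),\qquad \operatorname{supp}u^*\subseteq S_n\subseteq E. \tag{7}$$

So (5) holds for these supports with $\mu=\mu_E$, and hence so does (6).

(a) By (4), (3) and (6),

$$r_n-r_{n+1}\ge\frac{2-s_nL}{2s_n}\|d^n\|^2\ge s_n(2-s_nL)\,\mu_E\,r_{n+1}.$$

Now conclude as in Step 4.

(b) Put $y^n=K(u^n-u^*)$. Fix $n\ge N$, and write $s=s_n$ and $S=S_{n+1}$. By (7) and the recursion,

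$$u^n=\mathbf T_s(u^n+sp),\qquad u^{n+1}=\mathbf T_s(u^n+sp-sK^*y^n).$$

In each coordinate, $\mathbf T_s$ is nondecreasing and $1$-Lipschitz. Hence $d^n=-sDK^*y^n$ for a diagonal operator $D$ with entries in $[0,1]$. We may take $D_{kk}=1$ for $k\in S$, because $d^n=s(p-p^{n+1})-sK^*y^n$ and $p=p^{n+1}$ on $S$.

It follows that $x:=y^{n+1}$ equals $My^n$, where $M=\mathrm{Id}-sKDK^*$. This operator is self-adjoint, and it is positive semidefinite because $sL\le1$.

By (7), $x=Kh$ with $h=u^{n+1}-u^*$ supported in $S$. So (5) gives

$$\langle Mx,x\rangle\le\|x\|^2-s\|A_Sh\|^2\le(1-s\mu_E)\|x\|^2.$$

The Cauchy–Schwarz inequality for the form $\langle M\cdot,\cdot\rangle$ now yields

$$\|x\|^4=\langle My^n,x\rangle^2\le\langle My^n,y^n\rangle\,\langle Mx,x\rangle\le(1-s\mu_E)\,\|y^n\|\,\|x\|^3.$$

Thus $\|y^{n+1}\|\le(1-\underline s\mu_E)\|y^n\|$. Since $\|d^n\|\le\overline s\,\|K\|\,\|y^n\|$, summing the steps proves (b). $\blacksquare$

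**The rate in (b) is attained.** Let $0<\mu\le L$ and $s_n=s\le1/L$. Take

$$Ku=(\sqrt\mu\,u_1,\sqrt L\,u_2)\in\mathbb R^2,\qquad f=(1/\sqrt\mu,\,0),\qquad\alpha_k=1,\qquad u^0=e_1.$$

Then $u^n=(1-s\mu)^ne_1$, $u^*=0$, $E=\{1\}$ and $\mu_E=\mu$. This example satisfies neither hypothesis of [BL].

**The lower bound on the weights cannot be dropped.** Take $(Ku)_k=u_k/\sqrt k$, $f=0$, $\alpha_k=k^{-2}$, $s_n=1$ and $u^0_k=1/k$. Then $K$ is injective, $J(u^0)<\infty$, and the only minimizer is $0$. The $k$-th coordinate stays in $[0,1/k]$, so it decreases by at most $2/k^2$ per step. For $n\ge1$, choosing $k=4n$ gives $\|u^n\|\ge u^n_{4n}\ge1/(8n)$, so the rate is not linear.
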